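# Sharp curvature comparison for the stability of radial Lane–Emden solutions on Riemannian models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berchio, Ferrero and Grillo proved that, on a Riemannian model with a spectral gap, the radial solution of $-\Delta u=|u|^{p-1}u$ with value $\alpha\ge0$ at the pole is stable exactly when $\alpha$ does not exceed a threshold $\alpha_0$. We determine the best bounds for $\alpha_0$ under upper and lower curvature bounds, and show that only hyperbolic space attains them. These bounds follow from a comparison principle for stability that holds for every positive convex nonlinearity. We also settle the question of whether $\alpha_0=\infty$ above the Joseph–Lundgren exponent. This holds on every Cartan–Hadamard model, and more generally under a volume convexity condition with optimal exponent. It can fail under the original hypotheses.

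## 1. Introduction

### 1.1 Setting

Let $n\ge3$. A *model* $M$ is $\mathbb R^n$ with the metric $dr^2+\psi(r)^2g_{\mathbb S^{n-1}}$, where
$$\psi\in C^2([0,\infty)),\qquad \psi>0\text{ on }(0,\infty),\qquad \psi(0)=\psi''(0)=0,\quad\psi'(0)=1 .$$
Put
$$K=-\frac{\psi''}{\psi},\qquad S=\psi^{n-1},\qquad m=\frac{S'}S,\qquad V(r)=\int_0^rS,\qquad \Theta=\frac VS .$$
Thus $K$ is the radial curvature, $m$ is the mean curvature of the spheres about the pole, and $V(r)$ is a constant multiple of the volume of the ball $B_r$. The model is Cartan–Hadamard if and only if $K\le0$. The standing hypothesis of [BFG], which we assume only where stated, is
$$\psi'\ge0,\qquad \liminf_{r\to\infty}\psi'/\psi>0. \tag{H}$$
It implies that the bottom $\lambda_1(M)$ of the spectrum of $-\Delta$ is positive [BFG, Lemma 4.1].

Let $u_\alpha$ be the radial solution of $-\Delta u=f(u)$ with $u(0)=\alpha$ and $u'(0)=0$. It satisfies
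$$-u'(r)=\frac1{S(r)}\int_0^rSf(u). \tag{1.1}$$
A solution $u$ is *stable* if
$$Q_u(\eta):=\int_M\big(|\nabla\eta|^2-f'(u)\eta^2\big)\ge0$$
for all test functions $\eta$, that is, all compactly supported Lipschitz functions, radial or not.

Unless stated otherwise, $f(u)=|u|^{p-1}u$ with $p>1$, and
$$\alpha_0(M)=\sup\{\alpha\ge0:u_\alpha\text{ is stable}\}\in[0,\infty].$$
On any model, $u_\alpha$ is stable if and only if $|\alpha|\le\alpha_0$ (Lemma 2.2).

The Joseph–Lundgren exponent is $p_{JL}=\frac{(n-2)^2-4n+8\sqrt{n-1}}{(n-2)(n-10)}$ for $n\ge11$, and $p_{JL}=\infty$ for $n\le10$. The condition $p\ge p_{JL}$ is equivalent to
$$n\ \ge\ N_p:=2+\frac{4p}{p-1}+4\sqrt{\frac p{p-1}} .$$

### 1.2 Previous results

In $\mathbb R^n$ one has $\alpha_0=0$ for $p<p_{JL}$ and $\alpha_0=\infty$ for $p\ge p_{JL}$ [JL, F].

Under (H), Berchio, Ferrero and Grillo [BFG, Theorems 2.11, 2.12 and Lemma 5.3] proved
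$$\alpha_0\ge(\lambda_1(M)/p)^{1/(p-1)},\qquad\text{and}\qquad \alpha_0<\infty\ \text{ if }p<p_{JL}. \tag{1.2}$$
The finiteness needs only $\psi'\ge0$ [BFG, Lemma 5.5]. It is proved by blow-up, which gives no upper bound. They asked whether $p<p_{JL}$ is also necessary for $\alpha_0<\infty$.

They also proved that the lower bound in (1.2) is strict, and that all radial solutions are stable outside a compact set, under an extra assumption: either $\psi'/\psi$ is bounded at infinity, or $\psi'/\psi\to\infty$, $(\log(\psi'/\psi))'=O(1)$ and $\psi/\psi'\notin L^1$.

Hasegawa [Ha] answered their question positively for a subclass of models containing $\mathbb H^n$. For $f=e^u$ and $n\ge10$, the analogous result is due to Berchio, Ferrero, Ganguly and Roychowdhury [BFGR, Theorem 2.7]. The additional hypothesis in this line of work, which we quote from [BFGR], is
$$\psi\in C^3,\qquad(\log\psi')''>0\ \text{ on }(0,\infty). \tag{1.3}$$
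It forces $K<0$ and at least exponential growth. It fails even for some pinched models, such as $\psi=2\sinh r-r$, which has $-2<K<-1$.

Recently Jiang and Zhou [JZ] treated a weighted exponential equation on $\mathbb H^n$. They use the Green function to reduce it to known separation theorems for weighted Euclidean equations. For power and exponential nonlinearities, that reduction suggests another route to the qualitative statements below about Cartan–Hadamard models.

I know of no earlier result that compares the finite thresholds of different manifolds, or that transfers stability for a general nonlinearity.

### 1.3 New results

Bars denote objects on a second model $\bar M$ of the same dimension.

**Theorem A (comparison principle).** *Suppose that*
$$K(r)\le\bar K(s)\qquad\text{for all }r,s>0. \tag{1.4}$$
*Let $f\in C^2(J)$ be any positive convex function on an open interval $J$, and let $\alpha\in J$. If $\bar u_\alpha$ is global, takes values in $J$ and is stable on $\bar M$, then $u_\alpha$ is global, takes values in $J$ and is stable on $M$. Moreover $u_\alpha=\bar u_\alpha\circ\sigma$, where*
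$$\sigma(0)=0,\qquad 0<\sigma'(r)\le1,\qquad \bar m(\sigma(r))\le m(r)\qquad(r>0).$$

For example, all radial solutions of $-\Delta u=e^u$ in $\mathbb R^n$ are stable when $n\ge10$ (see [JL] and [BFGR, Appendix]). The same therefore holds on every Cartan–Hadamard model, without (1.3).

For $p<p_{JL}$ put $A_{n,p}=\alpha_0(\mathbb H^n)$, which lies in $(0,\infty)$ by (1.2). Write $U_\alpha$ for the Euclidean radial solution.

**Theorem B (sharp bounds and rigidity).**

1. *Let $p<p_{JL}$ and $\kappa>0$. On any model,*
$$K\le-\kappa\ \Longrightarrow\ \alpha_0(M)\ge\kappa^{\frac1{p-1}}A_{n,p},\qquad\quad K\ge-\kappa\ \Longrightarrow\ \alpha_0(M)\le\kappa^{\frac1{p-1}}A_{n,p}.$$
*In either case, equality holds if and only if $M$ is the hyperbolic space of curvature $-\kappa$.*
2. *On every Cartan–Hadamard model, $\alpha_0=\infty$ if and only if $p\ge p_{JL}$. In that case the solutions $u_\alpha$, $\alpha>0$, are positive and strictly ordered, and*
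$$U_\alpha(r)\le u_\alpha(r)\le U_\alpha\big(\psi(r)/\psi'(r)\big).$$

For $\psi=2\sinh r-r$ and $p<p_{JL}$, this gives $A_{n,p}<\alpha_0<2^{1/(p-1)}A_{n,p}$.

The next result needs neither a sign for the curvature nor a spectral gap.

**Theorem C (volume criterion).** *On any model:*

1. *If $V^{1/N_p}$ is convex on $(0,\infty)$, then $\alpha_0=\infty$.*
2. *If $V^{1/N_p}$ is convex on some interval $[r_0,\infty)$, then $\alpha_0>0$.*
3. *If $\liminf_{r\to\infty}\log V(r)/\log r<N_p$, then $\alpha_0=0$.*

Part 3 is Farina's argument [F], included because we need it on models.

We also remove the extra assumption of [BFG] recalled above.

**Theorem D.** *Assume only* (H). *Then $\alpha_0>(\lambda_1(M)/p)^{1/(p-1)}$, and every radial solution is stable outside a compact set. Moreover, $p\mapsto\alpha_0$ is continuous from $(1,\infty)$ to $(0,\infty]$.*

On the class $K\le-1$, the bound (1.2) and McKean's inequality [M] give $\alpha_0\ge((n-1)^2/4p)^{1/(p-1)}$. Theorem B replaces this constant by the optimal one, $A_{n,p}$. For $n\ge11$ the gain is unbounded, since Theorems B and D give $A_{n,p}\to\infty$ as $p\uparrow p_{JL}$.

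**Theorem E (counterexamples).**

1. *Let $p\ge p_{JL}$ and $1<N<N_p$. There is a smooth model satisfying* (H) *such that $V^{1/N}$ is convex,*
$$K(r)\le\frac{4(n-N)}{(N-1)(1+r^2)},\qquad\text{and}\qquad\alpha_0<\infty .$$
2. *Let $p<p_{JL}$. There are smooth models with $K(r)\le\bar K(r)\le0$ for every $r$ and $\alpha_0(M)<\alpha_0(\bar M)$.*

By part 1, the exponent in Theorem C(1) is optimal, and under (H) alone the question of [BFG] has a negative answer for every $n\ge11$ and $p\ge p_{JL}$. When $p=p_{JL}$ we have $N_p=n$, so the condition $K\le0$ in Theorem B(2) cannot be relaxed to $K\le\varepsilon/(1+r^2)$ for any $\varepsilon>0$. By part 2, hypothesis (1.4) cannot be replaced by a pointwise inequality.

**Method.** We transplant a positive solution of the linearized equation from $\bar M$ to $M$. This is in the spirit of Cheng's eigenvalue comparison [C], but we match equal values of the two solutions rather than equal radii. The key point is that the matching map $\sigma$ is 1-Lipschitz. For gradient comparison with radial profiles in another setting, see [S].

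## 2. Preliminaries

Solutions of (1.1) depend continuously on $\alpha$ and $p$ in $C^1_{\rm loc}$. For the power nonlinearity, the energy
$$e=\tfrac12u'^2+\tfrac1{p+1}|u|^{p+1}$$
satisfies $e'=-mu'^2\le2|m|e$, so solutions are global. If $\psi'\ge0$, then $e$ is nonincreasing and $|u_\alpha|\le|\alpha|$.

The first lemma is the classical positive supersolution criterion; compare [FS].

**Lemma 2.1.** *Let $W$ be continuous and radial, and let $Q(\eta)=\int_M(|\nabla\eta|^2-W\eta^2)$.*

(a) *If $\Phi\in C^2([0,\infty))$ is positive and $\Phi'(0)=0$, then for all test functions*
$$Q(\eta)\ge\int_M\frac{-\Delta\Phi-W\Phi}{\Phi}\,\eta^2 .$$

(b) *If $Q\ge0$ on radial test functions, then the radial solution of $-\Delta\phi=W\phi$, $\phi(0)=1$, $\phi'(0)=0$, is positive. Consequently $Q\ge0$ on all test functions.*

*Proof.* For (a), integrate the inequality $|\nabla\eta|^2\ge\nabla\Phi\cdot\nabla(\eta^2/\Phi)$ and integrate by parts.

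For (b), suppose that $\phi$ has a first zero $r_0$. Then $Q(\phi\mathbf 1_{B_{r_0}})=0$, so $\phi\mathbf 1_{B_{r_0}}$ is $Q$-orthogonal to every radial test function $\eta$. But this pairing is a nonzero multiple of $\phi'(r_0)\eta(r_0)$, and $\phi'(r_0)\neq0$. Hence $\phi>0$, and (a) gives the last assertion. ∎

The next lemma is proved in [BFG] under (H).

**Lemma 2.2.** *On any model, if $u_\alpha$ is stable and $0<\beta<\alpha$, then $0<u_\beta<u_\alpha$ and $u_\beta$ is stable. The set of pairs $(\alpha,p)$ giving a stable solution is closed in $\mathbb R\times(1,\infty)$.*

*Proof.* There is no function $z$ that is positive in a ball, vanishes on its boundary, and satisfies $-\Delta z<p|u_\alpha|^{p-1}z$ inside. Indeed, its extension by zero would have $Q_{u_\alpha}(z)<0$. Taking $z=u_\alpha$ shows that $u_\alpha>0$.

On the largest ball where $0<u_\beta<u_\alpha$, both $z=u_\beta$ and $z=u_\alpha-u_\beta$ satisfy this differential inequality. So that ball is all of $M$, and $Q_{u_\beta}\ge Q_{u_\alpha}\ge0$. Closedness follows from continuous dependence. ∎

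## 3. Proof of Theorem A

Write
$$\bar u=\bar u_\alpha,\qquad w=-\bar u',\qquad F=f(\bar u),\qquad \ell=\inf\bar u\ge-\infty .$$
By (1.1), $w>0$ on $(0,\infty)$. By Lemma 2.1(b), the radial solution of
$$-\bar\Delta\phi=f'(\bar u)\phi,\qquad\phi(0)=1,\quad\phi'(0)=0,$$
is positive.

Fix $\beta\in(\ell,\alpha)$ and let $u=u_\beta$ be the solution on $M$. Let $[0,r_*)$ be the maximal interval on which $u$ exists and $u>\ell$. By (1.1), $u'<0$ on $(0,r_*)$. Define
$$\sigma=\bar u^{-1}\circ u\in C^2([0,r_*)).$$
Then $\sigma(0)>0$, $\sigma'(0)=0$, and $\sigma'>0$ for $r>0$. Inserting $u=\bar u\circ\sigma$ into the equation and using $\bar u''=\bar mw-F$ gives
$$\sigma''+m\sigma'=\bar m(\sigma)\,\sigma'^2+\frac{F(\sigma)}{w(\sigma)}\,(1-\sigma'^2). \tag{3.1}$$

### Step 1. The matching map is 1-Lipschitz

We claim that
$$\sigma'(r)<1\quad\text{and}\quad m(r)>\bar m(\sigma(r))\qquad\text{for }0<r<r_*. \tag{3.2}$$
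Both inequalities hold near $0$, because $\sigma'(0)=0$, $\sigma(0)>0$ and $m(0^+)=\infty$. Suppose that (3.2) first fails at $r_0$, and put $s_0=\sigma(r_0)$.

If $m(r_0)>\bar m(s_0)$, then $\sigma'(r_0)=1$ and $\sigma''(r_0)\ge0$. But (3.1) gives $\sigma''(r_0)=\bar m(s_0)-m(r_0)<0$. We must therefore have
$$m(r_0)=\bar m(s_0),\qquad\sigma'(r_0)\le1. \tag{3.3}$$

*Comparing the geometries inward from these two spheres.* For $0\le t\le\min(r_0,s_0)$ let
$$D(t)=\psi'(r_0-t)\,\bar\psi(s_0-t)-\psi(r_0-t)\,\bar\psi'(s_0-t).$$
By (3.3), $D(0)=0$. By (1.4),
$$D'(t)=\big(K(r_0-t)-\bar K(s_0-t)\big)\,\psi(r_0-t)\,\bar\psi(s_0-t)\le0 .$$
Thus $D\le0$. If $r_0<s_0$, then $D(r_0)=\bar\psi(s_0-r_0)>0$, which is impossible. Hence $c:=r_0-s_0\ge0$, and $D\le0$ says that
$$m(s+c)\le\bar m(s)\qquad(0<s\le s_0). \tag{3.4}$$

*Comparing the solutions.* On $[0,s_0]$ put $v(s)=u(s+c)$ and $z=v-\bar u$. Then
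$$z(s_0)=0,\qquad z'(s_0)=w(s_0)\big(1-\sigma'(r_0)\big)\ge0 .$$
The equations for $u$ and $\bar u$ give $-z''-\bar mz'-f'(\bar u)z=G$, where
$$G=\big[f(v)-f(\bar u)-f'(\bar u)(v-\bar u)\big]+\big[\bar m(s)-m(s+c)\big]\,|v'| .$$
Both brackets are nonnegative, by convexity and by (3.4). Multiply by $\phi\bar S$ and integrate. Since $\bar S(0)=0$,
$$0\le\int_0^{s_0}G\phi\bar S=\Big[\bar S\,(z\phi'-z'\phi)\Big]_0^{s_0}=-\bar S(s_0)\,z'(s_0)\,\phi(s_0)\le0 .$$
So $G\equiv0$. As $|v'|>0$ for $s>0$, equality holds in (3.4). Letting $s\to0$ forces $c=0$.

Now $z$ solves the linearized equation with $z(0)=\beta-\alpha$ and $z'(0)=0$. Hence $z=(\beta-\alpha)\phi<0$, which contradicts $z(s_0)=0$. This proves (3.2).

It follows that
$$\bar u(\sigma(0)+r)\le u(r)\le\beta . \tag{3.5}$$
Together with (1.1), this shows that $r_*=\infty$.

### Step 2. Transplantation

Let $\Phi=\phi\circ\sigma>0$. By (3.1), with all functions on $\bar M$ evaluated at $\sigma$,
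$$\Delta\Phi=(\phi''+\bar m\phi')\,\sigma'^2+\frac{F\phi'}{w}\,(1-\sigma'^2).$$
Since $f'(u)=f'(\bar u(\sigma))$ and $F'=-f'(\bar u)w$, we obtain
$$-\Delta\Phi-f'(u)\Phi=(1-\sigma'^2)\,E(\sigma)\,\Phi,\qquad E:=\frac{F'\phi-F\phi'}{w\phi}. \tag{3.6}$$
We have $\bar\Delta F=f''(\bar u)w^2-f'(\bar u)F$. Therefore $\big(\bar S(F'\phi-F\phi')\big)'=\bar Sf''(\bar u)w^2\phi$, and
$$E(s)=\frac1{\bar S(s)w(s)\phi(s)}\int_0^s\bar S\,f''(\bar u)\,w^2\phi\ \ge0 . \tag{3.7}$$
By Lemma 2.1(a),
$$Q_{u_\beta}(\eta)\ge\int_M(1-\sigma'^2)\,E(\sigma)\,\eta^2\ge0 .$$

### Step 3. The limit $\beta\uparrow\alpha$

Write $\sigma_\beta$ for the map above. As $\beta\uparrow\alpha$ we have $\sigma_\beta(0)\to0$. By (3.5), on each bounded interval the functions $u_\beta$ stay in a compact subset of $J$. Hence $u_\alpha$ is global, $u_\beta\to u_\alpha$ in $C^1_{\rm loc}$, and $\bar u\le u_\alpha<\alpha$ on $(0,\infty)$.

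Thus $\sigma_\beta\to\sigma:=\bar u^{-1}\circ u_\alpha$ in $C^1_{\rm loc}(0,\infty)$. The stated properties of $\sigma$ follow from (3.2) and $u_\alpha'<0$. Fatou's lemma gives
$$Q_{u_\alpha}(\eta)\ge\int_M\omega\,\eta^2,\qquad\omega:=(1-\sigma'^2)\,E(\sigma)\ge0 . \tag{3.8}$$
This proves Theorem A. ∎

**Remark 3.1.** *If $f''>0$ and $\psi\not\equiv\bar\psi$, then $\omega\not\equiv0$.* Indeed, $E>0$ by (3.7). So $\omega\equiv0$ would give $\sigma(r)=r$ and $u_\alpha=\bar u_\alpha$. Subtracting the two equations then gives $m=\bar m$, and hence $\psi=\bar\psi$.

## 4. Strict stability and the proof of Theorem D

In this section we assume (H), and write $W_{\alpha,p}=p|u_\alpha|^{p-1}$.

**Lemma 4.1.** *Given $(\alpha,p)$ and $\varepsilon>0$, there is $R$ such that, for all $(\tilde\alpha,\tilde p)$ near $(\alpha,p)$ and all test functions $\eta$,*
$$\int_{M\setminus B_R}W_{\tilde\alpha,\tilde p}\,\eta^2\le\varepsilon\int_M|\nabla\eta|^2 .$$

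*Proof.* Suppose first that $\int_0^\infty\Theta<\infty$. The function $T(r)=\int_r^\infty\Theta$ is positive, decreases to $0$, and satisfies $-\Delta T=1$. By Lemma 2.1(a),
$$\int_{M\setminus B_R}\eta^2\le T(R)\int_M\frac{\eta^2}T\le T(R)\int_M|\nabla\eta|^2 .$$
Since $W_{\tilde\alpha,\tilde p}\le\tilde p|\tilde\alpha|^{\tilde p-1}$, the claim follows.

Now suppose that $\int_0^\infty\Theta=\infty$. By [BFG, Proposition 2.1], $u_\alpha'\to0$ and $u_\alpha$ has a finite limit $\ell$ at infinity. Since $V\to\infty$, formula (1.1) gives $-u_\alpha'/\Theta\to|\ell|^{p-1}\ell$. As $u_\alpha$ is bounded, this forces $\ell=0$. So the energy of $u_\alpha$ tends to $0$.

Choose $R$ where this energy is small. By continuous dependence and monotonicity of the energy, all nearby solutions have small energy on all of $[R,\infty)$. We can thus arrange $W_{\tilde\alpha,\tilde p}\le\varepsilon\lambda_1(M)$ there, which gives the claim. ∎

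**Lemma 4.2.** *Suppose that $Q_{u_\alpha}(\eta)\ge\int_M\omega\eta^2$ for all test functions, where $\omega\ge0$ is radial, continuous on $(0,\infty)$ and not identically zero. Then all pairs near $(\alpha,p)$ give stable solutions. In particular $\alpha<\alpha_0$.*

*Proof.* Otherwise, by Lemma 2.1(b), there are $(\alpha_j,p_j)\to(\alpha,p)$ and radial test functions $\eta_j$ with
$$\int_M|\nabla\eta_j|^2=1<\int_MW_{\alpha_j,p_j}\,\eta_j^2 .$$
Since $\lambda_1(M)>0$, a subsequence converges weakly in $H^1(M)$ and strongly in $L^2_{\rm loc}$ to a radial function $\eta$. The potentials converge locally uniformly, so Lemma 4.1 yields
$$\int_MW_{\alpha,p}\,\eta^2\ge1\ge\int_M|\nabla\eta|^2 .$$
Thus $\eta\not\equiv0$ and $Q_{u_\alpha}(\eta)\le0$.

The assumed inequality extends to $H^1(M)$ by density and Fatou's lemma. Hence $Q_{u_\alpha}(\eta)=0$, and $\eta$ vanishes on an interval where $\omega>0$. As a minimizer of $Q_{u_\alpha}$, the function $\eta$ solves $\eta''+m\eta'+W_{\alpha,p}\eta=0$ on $(0,\infty)$. Uniqueness for this equation gives $\eta\equiv0$, a contradiction. ∎

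*Proof of Theorem D.* Choose $\alpha>0$ with $p\alpha^{p-1}=\lambda_1(M)$. Lemma 4.2 applies with $\omega=\lambda_1(M)-W_{\alpha,p}$, and gives $\alpha<\alpha_0$.

Stability outside a compact set is Lemma 4.1 with $\varepsilon=1$.

Upper semicontinuity of $p\mapsto\alpha_0$ follows from Lemma 2.2. For lower semicontinuity, let $0<\alpha<\alpha'<\alpha_0$. By Lemma 2.2, the weight $\omega=W_{\alpha',p}-W_{\alpha,p}$ is positive. Stability of $u_{\alpha'}$ gives $Q_{u_\alpha}(\eta)\ge\int_M\omega\eta^2$. By Lemma 4.2, the threshold exceeds $\alpha$ for all exponents near $p$. ∎

## 5. Proof of Theorem C

Since $\Theta'=1-m\Theta$, for every $N>0$ we have
$$(V^{1/N})''=\tfrac1N\,V^{1/N-2}S^2\left(\tfrac1N-\Theta'\right). \tag{5.1}$$
So convexity of $V^{1/N}$ means exactly that $\Theta'\le1/N$.

### Parts 1 and 2

Let $N=N_p$ and $a=2/(p-1)$. Then $pa=a+2$ and $N-2=2pa+2a\sqrt{p(p-1)}$. Consequently $(N-2)^2=4pa(N-2-a)$. Define
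$$X_*=\frac aN,\qquad Y_*=\frac{N-2-a}N,\qquad k=\frac{X_*+Y_*}{2pY_*}.$$
These constants satisfy $0<X_*<Y_*$ and
$$pX_*+Y_*=1,\qquad X_*+Y_*=1-\frac2N,\qquad(X_*+Y_*)^2=4pX_*Y_* . \tag{5.2}$$
Hence $0<k<1/p$, and $k$ is the double root of $pY_*k^2-(X_*+Y_*)k+X_*=0$. That is,
$$(1-k)X_*=k(1-pk)Y_* . \tag{5.3}$$

Let $u=u_\alpha$ with $\alpha>0$, and let $[0,r_*)$ be its maximal interval of positivity. On $(0,r_*)$ we use a geometric version of the classical homology variables:
$$X=-\frac{\Theta u'}u>0,\qquad Y=-\frac{\Theta u^p}{u'}>0 .$$
From $u''/u'=-m+Y/\Theta$ and $m\Theta=1-\Theta'$ we get
$$\Theta X'=X(2\Theta'-1+X+Y),\qquad\Theta Y'=Y(1-pX-Y). \tag{5.4}$$
Put
$$y=Y-Y_*,\qquad\zeta=X_*-X-ky .$$
We show that $y$ and $\zeta$ remain positive.

*Initial positivity.* At $(X,Y)=(0,1)$ we have $y=pX_*>0$ and $\zeta=(1-pk)X_*>0$. By (1.1),
$$\Theta u^p\le-u'\le\Theta\alpha^p .$$
So $(X,Y)\to(0,1)$ as $r\to0$, and $y,\zeta>0$ near $0$. In part 2 we take $\alpha$ small. The same bounds show that $u/\alpha\to1$ and $(X,Y)\to(0,1)$ uniformly on $(0,r_0]$ as $\alpha\to0$. Thus, for small $\alpha$, we have $r_*>r_0$ and $y,\zeta>0$ on $(0,r_0]$.

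*Invariance.* Wherever $\Theta'\le1/N$, equations (5.2) and (5.4) give
$$\Theta y'=Y\big(p\zeta-(1-pk)y\big),\qquad\Theta X'\le X\big((1-k)y-\zeta\big).$$
Therefore
$$\Theta\zeta'\ge(X-pkY)\,\zeta+\big[k(1-pk)Y-(1-k)X\big]\,y .$$
As long as $y,\zeta>0$, we have $Y>Y_*$ and $X<X_*$, so the bracket is positive by (5.3). It follows that
$$\Theta y'\ge-Yy,\qquad\Theta\zeta'\ge-pkY\zeta .$$
By Gronwall's inequality, neither $y$ nor $\zeta$ can vanish before $r_*$. In particular $(\log u)'>-X_*/\Theta$, so $r_*=\infty$.

*Stability.* We have proved the gradient bound
$$\frac{u'^2}{u^{p+1}}=\frac XY<\gamma:=\frac{X_*}{Y_*}<1 .$$
Take $q=(1+\gamma)/(2\gamma)>1$. By (5.2),
$$\frac{-\Delta(u^q)}{u^{p-1}u^q}=q-q(q-1)\frac{u'^2}{u^{p+1}}\ \ge\ q-q(q-1)\gamma=\frac{(1+\gamma)^2}{4\gamma}=p .$$
Lemma 2.1(a) with $\Phi=u^q$ shows that $u$ is stable.

### Part 3

Suppose that $u=u_\alpha$ is stable for some $\alpha>0$. Then $u>0$. Let $1\le t<p+\sqrt{p(p-1)}$, so that $\theta:=t^2/(2t-1)<p$. Put $v=u^t$ and $I=\int u^{p-1}v^2\eta^2$. Testing the equation with $u^{2t-1}\eta^2$, and the stability inequality with $v\eta$, gives
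$$\frac1\theta\int\eta^2|\nabla v|^2+\frac2t\int v\eta\,\nabla v\cdot\nabla\eta=I,\qquad pI\le\int|\eta\nabla v+v\nabla\eta|^2 .$$
Since $\theta<p$, Young's inequality yields $I\le C\int v^2|\nabla\eta|^2$.

Let $\nu=1+2t/(p-1)$ and $\eta=\xi^\nu$. Here $0\le\xi\le1$ is supported in $\overline{B_R}$, equals $1$ on $B_{R/2}$, and satisfies $|\nabla\xi|\le2/R$. Hölder's inequality gives
$$\int_{B_{R/2}}u^{p-1+2t}\le I\le C\int|\nabla\xi|^{2\nu}\le CR^{-2\nu}V(R).$$
As $t\uparrow p+\sqrt{p(p-1)}$ we have $2\nu\uparrow N_p$. For a suitable $t$, the right side therefore tends to $0$ along a sequence $R\to\infty$. This is a contradiction. ∎

**Corollary 5.1.** *Let $M$ be a Cartan–Hadamard model with $r\psi'/\psi\to\tau<\infty$, and put $d=1+(n-1)\tau$. Then*
$$\alpha_0=\infty\ \text{ if }N_p\le n,\qquad 0<\alpha_0<\infty\ \text{ if }n<N_p<d,\qquad\alpha_0=0\ \text{ if }N_p>d .$$

*Proof.* L'Hôpital's rule gives $\Theta/r\to1/d$. Hence $\Theta'=1-m\Theta\to1/d$ and $\log V/\log r\to d$. Now apply Theorem C and Theorem B(2), which is proved next. ∎

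These models have $\lambda_1=0$ [BFG, Lemma 4.1]. So a finite positive threshold does not require a spectral gap.

## 6. Proof of Theorem B

Apply Theorem A with $J=(0,\infty)$ and $f(u)=u^p$. Stable solutions with $\alpha>0$ are positive by Lemma 2.2. Therefore (1.4) implies
$$\alpha_0(M)\ge\alpha_0(\bar M). \tag{6.1}$$

**Part 1.** Let $\mathbb H^n_\kappa$ be the hyperbolic space of curvature $-\kappa$. The scaling $u\mapsto\kappa^{1/(p-1)}u(\sqrt\kappa\,\cdot)$ gives $\alpha_0(\mathbb H^n_\kappa)=\kappa^{1/(p-1)}A_{n,p}$. The two inequalities are (6.1) for the pairs $(M,\mathbb H^n_\kappa)$ and $(\mathbb H^n_\kappa,M)$.

Suppose that the two models in such a pair are different but have the same threshold $\alpha\in(0,\infty)$. The first model has $K\le-\kappa$, so it satisfies (H) by Sturm comparison. On the second model, the solution with initial value $\alpha$ is stable by Lemma 2.2. By (3.8) and Remark 3.1, Lemma 4.2 applies on the first model. Its threshold thus exceeds $\alpha$, a contradiction.

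**Part 2.** If $p<p_{JL}$, then $\alpha_0<\infty$ by [BFG, Lemma 5.5], as recalled after (1.2).

If $p\ge p_{JL}$, then $\alpha_0(\mathbb R^n)=\infty$. This is classical, and also follows from Theorem C(1). Now (6.1) with $\bar M=\mathbb R^n$ gives $\alpha_0(M)=\infty$, and Lemma 2.2 gives positivity and ordering. Since $\bar m(s)=(n-1)/s$, Theorem A gives $\psi/\psi'\le\sigma\le r$. As $U_\alpha$ is decreasing, the two-sided bound follows. ∎

## 7. Proof of Theorem E

If $\psi'>0$, put $h=\psi/\psi'$. Then
$$h'=1+Kh^2,\qquad m=\frac{n-1}h,\qquad\psi(r)=r\exp\int_0^r\Big(\frac1{h(s)}-\frac1s\Big)ds .$$
Conversely, a smooth odd function $h$ that is positive on $(0,\infty)$ and has $h'(0)=1$ defines a smooth model by the last formula.

**Part 1.** Let $b=(n-1)/(N-1)$. Since $N<N_p\le n$, we have $b>1$.

We first note that $h'\le b$ implies convexity of $V^{1/N}$. Indeed, $(hS)'=(h'+n-1)S$ gives $h\le(b+n-1)\Theta$. Hence
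$$m\Theta\ge\frac{n-1}{b+n-1}=1-\frac1N,$$
and (5.1) applies.

Start with the model defined by $h_0(r)=br-(b-1)\arctan r$. Then
$$h_0'=1+(b-1)\frac{r^2}{1+r^2}\in[1,b].$$
This model has $\log V/\log r\to1+(n-1)/b=N<N_p$. By Theorem C(3), its solution $u_1$ is unstable. Choose a test function with $Q_{u_1}(\eta)<0$, supported in some $B_R$ with $R\ge1$.

Let $0\le\chi\le1$ be smooth, with $\chi=1$ on $[0,R]$ and $\chi=0$ on $[R+1,\infty)$. Define $M$ by $h(r)=\int_0^r\chi h_0'$. Then:

- The metric is unchanged on $B_R$, so $u_1$ is still unstable and $\alpha_0(M)<1$.
- The function $h$ is positive and eventually constant, so (H) holds.
- We have $h'\le b$, so $V^{1/N}$ is convex.
- For $r\le R+1$ we have $h\ge r/2$, so $K=(h'-1)/h^2\le4(b-1)/(1+r^2)$. For $r\ge R+1$ we have $K<0$.

Since $b-1=(n-N)/(N-1)$, part 1 follows.

**Part 2.** Take $\bar\psi=r(1+r^2)^i$ with $i$ a large integer. This model is Cartan–Hadamard, and $\bar K(r)\to0$ as $r\to\infty$. By Corollary 5.1, $\alpha:=\alpha_0(\bar M)\in(0,\infty)$. We construct a model with $K\le\bar K$ pointwise on which $u_\alpha$ is unstable.

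Let $r_j=j+j^{-2}$. Choose smooth $0\le\chi_j\le1$ with $\chi_j=1$ on $[0,j]$ and $\chi_j=0$ on $[r_j,\infty)$. Let $M_j$ be the model with radial curvature
$$K_j=\bar K-j^4\chi_j\le\bar K,$$
and let $u_j$ be its radial solution with initial value $\alpha$.

On $[0,j]$ we have $h_j'\le1-j^4h_j^2$, so $h_j\le j^{-2}$ there. Since $h_j'\le1$ everywhere, $h_j\le2j^{-2}$ on $[0,r_j]$. From $V_j=\frac1{n-1}\int_0^rh_jS_j'$ we get $\Theta_j\le j^{-2}$ on $[0,r_j]$. By (1.1), $|u_j'|\le\alpha^pj^{-2}$ on that interval. Therefore
$$u_j(r_j)\to\alpha,\qquad u_j'(r_j)\to0 .$$

For $s\ge0$ we have $0<h_j(r_j+s)\le2j^{-2}+s$. Beyond $r_j$ we also have $h_j'=1+\bar Kh_j^2$. Since $\bar K\to0$, it follows that $h_j(r_j+s)\to s$ locally uniformly. Consequently
$$\frac{S_j(r_j+t)}{S_j(r_j+s)}\to\Big(\frac ts\Big)^{n-1}\qquad\text{locally uniformly for }s,t>0. \tag{7.1}$$

The functions $v_j(s)=u_j(r_j+s)$ satisfy $|v_j|\le\alpha$ and
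$$v_j'(s)=\frac{S_j(r_j)}{S_j(r_j+s)}\,v_j'(0)-\int_0^s\frac{S_j(r_j+t)}{S_j(r_j+s)}\,|v_j|^{p-1}v_j\,dt .$$
The ratios in this formula are at most $1$. By the Arzelà–Ascoli theorem, dominated convergence, and uniqueness for (1.1) in $\mathbb R^n$, we get $v_j\to U_\alpha$ locally uniformly.

Since $n<N_p$, Theorem C(3) shows that $U_\alpha$ is unstable. By Lemma 2.1(b), there is a radial test function $\eta$ with $Q_{U_\alpha}(\eta)<0$. Points have zero capacity, so we may assume that $\eta$ vanishes near $0$. By (7.1),
$$\frac{Q_{u_j}\big(\eta(\cdot-r_j)\big)}{S_j(r_j+1)}\longrightarrow Q_{U_\alpha}(\eta)<0 .$$
Thus $u_j$ is unstable for large $j$, and $\alpha_0(M_j)<\alpha=\alpha_0(\bar M)$. ∎
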